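\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sE}{\mathscr E}
\newcommand{\cL}{\mathcal L}
\newcommand{\vH}{\overrightarrow H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Singularities of monotone Lagrangians]
{Short proofs of the singularity theorems for monotone Lagrangian
mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the theorem of Groh, Schwarz, Smoczyk and Zehmisch on type-1 and
type-2 singularities of starshaped equivariant Lagrangians from one scalar
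conservation law, and find that the type-1 limit is always a round circle.
We also give a short proof, without embeddedness, of their formula for the
time of a type-1 singularity.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed $n$-manifold $L$ and a maximal smooth family of Lagrangian
immersions $F:L\times[0,T)\to\C^n$ moving by
\begin{equation}\tag{MCF}
\partial_tF=\vH .
\end{equation}
The time $T$ is finite, and the second fundamental form $A$ is unbounded on
$[0,T)$. Throughout we write $\tau:=T-t$. The singularity is of
\emph{type-1} if $\tau|A|^2$ is bounded, and of \emph{type-2} otherwise.

Two closed $1$-forms live on $L$. One is the Liouville form
$F^*\lambda=\frac12\langle JF,dF\rangle$. The other is the mean curvature form
$H=\langle J\,dF,\vH\rangle$, which represents $\pi$ times the Maslov class.

\begin{definition}
A Lagrangian immersion is \emph{monotone} with constant $\eps>0$ if
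$[H]=\eps[F^*\lambda]$ in $H^1(L;\R)$. For a flow, $\eps$ always denotes the
constant of the initial immersion.
\end{definition}

The singularities of such flows were studied by Groh, Schwarz, Smoczyk and
Zehmisch \cite{GSSZ}. Their paper has a general part and an equivariant part,
and it culminates in Theorem \ref{thm main} below. We reprove the principal
results of both parts, using none of the lemmas of \cite{GSSZ}.

The general result is \cite[Theorem 1.11]{GSSZ}. There the flow and one of its
blow-up limits are assumed to be embedded. Neither assumption is needed.

\begin{theorem}\label{thm time}
If the flow of a closed monotone Lagrangian immersion has a type-1
singularity, then $T=1/\eps$.
\end{theorem}

The closest work is that of Neves \cite{N2}, who showed by varifold methods
that for $T<1/\eps$ all tangent flows are unions of special Lagrangian cones.
We borrow the first step of his proof, a Gaussian $L^2$-bound for $H$ modelled
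on an argument of Wang \cite{Wa}. It makes a type-1 limit static, and hence
flat. A polynomial barrier then provides a centre at which the limit is not
flat. (Non-flatness is quoted as known in \cite{GSSZ}; for hypersurfaces see
\cite{St,LS}.) Thus we need no self-similar solutions, no rigidity theorem for
them, and no tracking of homology classes into the limit.

Now let $n\ge2$. A closed immersed \emph{profile curve}
$z:S^1\to\C\setminus\{0\}$ defines the \emph{equivariant} Lagrangian immersion
\[
F:S^1\times S^{n-1}\to\C^n,\qquad F(\phi,x)=z(\phi)\,x .
\]
The flow preserves this form. The curve is \emph{starshaped} if
$\langle z,\nu\rangle>0$, where $\nu=-iz_\phi/|z_\phi|$. It can then be written
as $r(\theta)e^{i\theta}$ with $\theta\in\R/2\pi\omega_0\Z$, where
$\omega_0\geq1$ is the winding number. Let $r_-(t)$ and $r_+(t)$ be the minimum
and maximum of $r=|z|$ at time $t$. The next statement contains
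\cite[Theorem 1.14]{GSSZ}.

\begin{theorem}\label{thm origin}
A starshaped profile curve stays starshaped on $[0,T)$, and
$r_-^2\le2n\tau$. In particular $r_-\to0$ as $t\to T$.
\end{theorem}

Let $\sE$ be the class of monotone equivariant immersions with starshaped
profile curve and nowhere vanishing $\vH$. As in \cite{GSSZ}, a member of $\sE$
counts as embedded when its profile curve is simple and symmetric under
$z\mapsto-z$; then $F$ is a double cover of an embedded submanifold. A
starshaped curve is \emph{$l$-fold symmetric} if $r(\theta)$ has period
$2\pi\omega_0/l$.\footnote{This is the condition used in the proof in
\cite{GSSZ}, where $\theta=\omega_0\phi$. It holds if the immersed curve is
invariant under the rotation of $\C$ by $2\pi/l$, since that rotation lifts to
a translation of $\R/2\pi\omega_0\Z$ whose order is a multiple of $l$.}

\begin{theorem}\label{thm main}
Let $n\ge2$.
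\begin{itemize}
\item[(i)] The flow preserves $\sE$. Some embedded member of $\sE$ has a type-1
singularity at the origin, and another one has a type-2 singularity there.
\item[(ii)] Suppose that the initial immersion lies in $\sE$ and that its
profile curve is $l$-fold symmetric with $l\ge4n\omega_0$. Then $T=1/\eps$, the
whole Lagrangian shrinks to the origin, and the singularity is of type-1. As
$t\to T$, the rescaled curves $z/\sqrt{2\tau}$ converge smoothly to the circle
of radius $\sqrt n$ about the origin, covered $\omega_0$ times.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.15]{GSSZ}, where $l\ge1+4n\omega_0$ and the limit
is an unspecified self-shrinker from the list of Anciaux \cite{An}. The circle
is the simplest curve on that list. The assumption $n\ge2$ is tacit there, since
(i) fails for $n=1$.

The proof in \cite{GSSZ} rests on a series of intrinsic evolution equations,
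on Huisken's theorem that type-1 limits are self-similar, and on Anciaux's
classification. Its type-2 example comes from a noncompact singular flow of
Neves \cite{N1}, through a gluing that is not carried out. For $n=2$, Neves
\cite[Theorem C]{N2} treated long ellipses by comparing them with that
noncompact flow and applying his structure theory of tangent flows. See
\cite{Lo} for a survey. The finer analysis in \cite{Wo,LW} concerns almost
calibrated flows, a class that excludes closed starshaped curves.

Our proof of Theorem \ref{thm main} uses no noncompact flow, no compactness
theorem for flows or varifolds, and no classification. It is also independent
of Theorem \ref{thm time}. We work with the equation
\[
\partial_t(r^2/2)=\partial_\theta\arctan(r_\theta/r)-n .
\]
Two short applications of the maximum principle bound the slope and the speed.
The type-2 rate follows from the Cauchy--Schwarz inequality on a single arc,
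and the convergence follows from Wirtinger's inequality.

Several ingredients have appeared before. The polar equation and the use of
sector areas are from \cite[Section 4]{N1}, and the ellipses are from
\cite{N2}. The idea that symmetry and $\vH\ne0$ bound $r_+/r_-$, and thereby
force $T=1/\eps$, is from \cite{GSSZ}. So is the function $\delta$ of Section
\ref{sec equi}, which is used there on a fixed curve with $\vH\neq0$. The
function $\Phi\cos\beta$ in Lemma \ref{lem type2} is the first integral of the
self-shrinker equation \cite{An,GSSZ}; here it is applied to the flow itself.

Section \ref{sec gen} lists the standard facts we use and proves Theorem
\ref{thm time}. Section \ref{sec equi} contains the two estimates for starshaped
curves. Theorems \ref{thm origin} and \ref{thm main} are proved in Section
\ref{sec sing}.

\section{Monotonicity and the time of a type-1 singularity}\label{sec gen}

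We quote the following facts about flows of closed submanifolds of euclidean
space. For arbitrary codimension see \cite{Ba,Sm2}.

\begin{itemize}
\item[(A)] There is a constant $c=c(n)>0$ with
$(\partial_t-\Delta)|A|^2\le c|A|^4$. If $\tau|A|^2$ is bounded, then so is
$\tau^{j+1}|\nabla^jA|^2$ for every $j$ \cite{Hu}.

\item[(B)] (Monotonicity formula \cite{Hu,EH}.) For $q\in\C^n$,
$\rho=\tau^{-n/2}e^{-|F-q|^2/4\tau}$ and any smooth function $\varphi$,
\[
\frac{d}{dt}\int_L\varphi\rho\,d\mu
=\int_L\Bigl((\partial_t-\Delta)\varphi
-\varphi\,\Bigl|\vH+\frac{(F-q)^\perp}{2\tau}\Bigr|^2\Bigr)\rho\,d\mu .
\]

\item[(C)] (Compactness \cite{CH,Ba}.) Take a sequence of flows on intervals
exhausting $(-\infty,0)$, with $|A|^2\le C/|t|$ and with base points whose
images at $t=-1$ are bounded. Then a subsequence converges smoothly, in the
pointed sense, to a flow on $(-\infty,0)$.

\item[(D)] For a Lagrangian flow, $\partial_tH=d\dv H$ \cite{Sm1}.
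\end{itemize}

Only (A) and (B) are used after this section. The first lemma is known
\cite{GSSZ,N2}, and we include its proof.

\begin{lemma}\label{lem heat}
For monotone initial data there is a function $h$ on $L\times[0,T)$ with
$\partial_th=\Delta h$ and $dh=F^*\lambda-(1/\eps-t)H$.
\end{lemma}

\begin{proof}
We have $\dv F^*\lambda=\frac12\langle JF,\vH\rangle=\lambda(\vH)$, so Cartan's
formula gives $\partial_tF^*\lambda=d\dv F^*\lambda-H$. By (D), the form
$\sigma=F^*\lambda-(1/\eps-t)H$ satisfies $\partial_t\sigma=d\dv\sigma$.
Initially $\sigma=dh_0$ for some $h_0$. Put $h=h_0+\int_0^t\dv\sigma\,dt$.
\end{proof}

\begin{remark}
If $T>1/\eps$, then $F^*\lambda$ is exact at $t=1/\eps$, and by Gromov's theorem
\cite{Gr} $F$ is not an embedding at that time. This is Theorem 1.6 of
\cite{GSSZ}, with its original proof.
\end{remark}

\begin{lemma}\label{lem centre}
For a type-1 flow there are $q\in\C^n$ and $R>0$ such that, at every time, some
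point of $L$ satisfies $|F-q|^2\le R\tau$ and $\tau|A|^2\ge\frac1{2c}$.
\end{lemma}

\begin{proof}
Let $a=\tau|A|^2\le C_0$ and $D=\tau(\partial_t-\Delta)$. By (A),
$Da\le-a+ca^2$. Moreover $\max_La\ge1/c$ at all times, since otherwise
comparison with $\dot M=cM^2$ would bound $|A|^2$ up to time $T$.

For any $q$, the function $\xi=|F-q|^2/\tau$ satisfies $D\xi=\xi-2n$ and
$\tau|\nabla\xi|^2\le4\xi$. Fix an integer $N\ge cC_0+1$. Then
\[
D\xi^N\ge N\xi^N-N(2n+4N)\xi^{N-1}\ge(N-1)\xi^N-C_1
\]
with $C_1=C_1(n,N)>0$. Put $\eta=1/(8cC_1)$ and $G_q=a-\eta\xi^N$. Wherever
$G_q=\frac1{2c}$, we have
$ca^2=ca(\frac1{2c}+\eta\xi^N)\le\frac a2+(N-1)\eta\xi^N$, and therefore
\[
DG_q\le-\frac a2+\eta C_1\le-\frac1{8c}<0 .
\]
So the inequality $\max_LG_q<\frac1{2c}$ persists once it holds. In other
words, the compact sets
$K_t=\{q:\max_LG_q(\cdot,t)\ge\frac1{2c}\}$ decrease with $t$. Each is nonempty,
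because it contains the image of a maximum point of $a$. Take
$q\in\bigcap_tK_t$ and $R=(C_0/\eta)^{1/N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm time}]
Suppose that $\tau|A|^2\le C_0$ and $T\ne1/\eps$. Since $F$ is bounded, Lemma
\ref{lem heat} gives $|H|^2\le C(1+|\nabla h|^2)$ for $t$ near $T$. Take $q$
from Lemma \ref{lem centre} and apply (B) to $\varphi=1$ and $\varphi=h^2$. As
$(\partial_t-\Delta)h^2=-2|\nabla h|^2$, we get
\begin{equation}\label{eq finite}
\int_0^T\!\!\int_L|H|^2\rho\,d\mu\,dt<\infty .
\end{equation}
Let $\tau_j\to0$. Apply (C) to the flows
$\tau_j^{-1/2}(F(\cdot,T+\tau_jt)-q)$, based at the points that Lemma
\ref{lem centre} provides at the times $T-\tau_j$. The limit satisfies
$|A|^2\le C_0/|t|$, and $A\neq0$ at its base point at $t=-1$. The integral
\eqref{eq finite} is scale invariant and its tails tend to zero, so the limit
has $H=0$. Hence the limit does not move, and letting $t\to-\infty$ gives $A=0$.
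This is a contradiction.
\end{proof}

\section{The flow of starshaped profile curves}\label{sec equi}

\subsection{The equation in polar coordinates}

Let $k$ be the curvature of the profile curve and $s$ its arclength. Choose an
orthonormal frame with $e_0$ along the curve and $e_1,\dots,e_{n-1}$ along the
sphere. Up to permutations, the only nonzero components of the symmetric tensor
$\langle A(\cdot,\cdot),J\cdot\rangle$ are $A_{000}=k$ and
$A_{0ii}=\langle z,\nu\rangle/r^2$. So the curve moves with normal velocity
$-f\nu$, where
\begin{equation}\label{eq fA}
f=k+(n-1)\frac{\langle z,\nu\rangle}{r^2},\qquad H=f\,ds,\qquad
|A|^2=k^2+3(n-1)\frac{\langle z,\nu\rangle^2}{r^4}.
\end{equation}
Note that $r>0$ for $t<T$, because $F$ is an immersion and $n\ge2$.

In the rest of this section we work on a time interval on which the curve is
starshaped. A prime denotes $\partial_\theta$, and time derivatives are taken
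at fixed $\theta$. Put
\[
p=(\log r)',\qquad\beta=\arctan p,\qquad y=-(\log r)_t .
\]
Then $z'=(r/\cos\beta)\,e^{i(\theta+\pi/2-\beta)}$, which gives
\begin{equation}\label{eq polar}
ds=\frac{r\,d\theta}{\cos\beta},\quad
\langle z,\nu\rangle=r\cos\beta,\quad
k=(1-\beta')\frac{\cos\beta}r,\quad
f=(n-\beta')\frac{\cos\beta}r .
\end{equation}
Since $r_t\cos\beta=-f$, the flow becomes
\begin{equation}\label{eq flow}\tag{$*$}
(r^2/2)_t=\beta'-n,\qquad\text{that is,}\qquad r^2y=n-\beta' .
\end{equation}
In particular $f=ry\cos\beta$, and \eqref{eq fA} yields
\begin{equation}\label{eq Abound}
|A|^2\le C(n)\,(r^2y^2+r^{-2}).
\end{equation}

The forms $H=(n-\beta')\,d\theta$ and $F^*\lambda=\frac12r^2d\theta$ are pulled
back from the circle and have positive integrals. So every starshaped curve
defines a monotone immersion, and integrating \eqref{eq flow} shows that
\begin{equation}\label{eq mean}
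\frac1{2\pi\omega_0}\int_0^{2\pi\omega_0}r^2\,d\theta=2n\,(1/\eps-t).
\end{equation}

Finally, let $\cL\varphi=\varphi_t-r^{-2}(\cos^2\!\beta\;\varphi')'$.
Differentiating $(\log r)_t=r^{-2}(\beta'-n)$ in $\theta$ and in $t$ gives
\begin{equation}\label{eq lin}
\cL p=2yp,\qquad\cL y=2y^2 .
\end{equation}

\subsection{The slope}

The function $\delta=r^n\cos\beta$ satisfies
\begin{equation}\label{eq delta}
\delta'=r^{n+2}y\sin\beta,\qquad
\delta_t=-ny\delta+r^ny'\sin\beta\cos^2\!\beta ,
\end{equation}
by \eqref{eq flow} and $\beta_t=-y'\cos^2\!\beta$.

\begin{lemma}\label{lem slope}
If $\delta\ge\delta_0$ at $t=0$ and $r^n\ge\delta_0$ on $[0,t_1]$, then
$\delta\ge\delta_0$ on $[0,t_1]$.
\end{lemma}

\begin{proof}
Let $\eta>0$, and consider a point where $\delta+\eta t$ attains its minimum
over all $\theta$ and $t\le t_1$. Suppose that $t>0$ and $\beta\ne0$ there. Then
$\delta'=0$ forces $y=0$, so \eqref{eq delta} gives
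$\delta_t=r^{-2}\cos^2\!\beta\;\delta''\ge0$. This contradicts
$\delta_t+\eta\le0$. Hence $t=0$ or $\delta=r^n$ at this point, and the minimum
is at least $\delta_0$. Let $\eta\to0$.
\end{proof}

\subsection{The speed}

One Bernstein-type estimate serves both for continuing the flow and for the
type-1 bound.

\begin{lemma}\label{lem speed}
Suppose that $|p|\le B$ and $r^2\ge b(t)$, where $b$ is smooth, positive and
nonincreasing. Then $b|y|$ is bounded.
\end{lemma}

\begin{proof}
Let $Z=b|y|+2p^2$. By \eqref{eq flow},
\[
r^{-2}\cos^2\!\beta\;(p')^2\ge r^{-2}(\beta')^2=r^{-2}(n-r^2y)^2
\ge by^2-2n|y| .
\]
Where $y\ne0$, equation \eqref{eq lin} therefore gives
\[
\cL Z\le2by^2+8yp^2-4r^{-2}\cos^2\!\beta\;(p')^2
\le-2|y|\bigl(b|y|-4B^2-4n\bigr).
\]
If the maximum of $Z$ up to a given time is attained at some $t>0$, then $y=0$
or $\cL Z\ge0$ at that point. In both cases $b|y|\le4B^2+4n$ there. Hence
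$Z\le\max\{\max Z(\cdot,0),\,6B^2+4n\}$.
\end{proof}

\section{Singularities at the origin}\label{sec sing}

\begin{proof}[Proof of Theorem \ref{thm origin}]
On a compact subinterval of $[0,T)$ the radius $r$ has a positive lower bound.
By Lemma \ref{lem slope}, so has $\delta=r^{n-1}\langle z,\nu\rangle$, for as
long as the curve is starshaped. Thus $\langle z,\nu\rangle$ never reaches zero.

The maximum principle for \eqref{eq flow} shows that $r_+$ decreases and that
$r_-^2+2nt$ is nondecreasing. Suppose that $\inf_{[0,T)}r_->0$. Then Lemma
\ref{lem slope} bounds $p$, Lemma \ref{lem speed} with constant $b$ bounds $y$,
and \eqref{eq Abound} bounds $|A|$, which is impossible. Hence $r_-^2+2nt$
increases to the limit $2nT$.
\end{proof}

\begin{lemma}\label{lem type2}
If the profile curve is starshaped and $T<1/\eps$, then
$\liminf_{t\to T}r_-^2/\tau=0$.
\end{lemma}

\begin{proof}
Let $\Phi(x)=x^ne^{-x^2/4}$, and write $\Phi$ for $\Phi(r/\sqrt\tau)$. Put
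\[
dm=\frac{\Phi\,d\theta}{\cos\beta},\qquad
V=f-\frac{\langle z,\nu\rangle}{2\tau}
=\Bigl(n-\beta'-\frac{r^2}{2\tau}\Bigr)\frac{\cos\beta}r .
\]
For $q=0$ and $\varphi=1$, formula (B) says that $E=\int dm$ satisfies
$E_t=-\int V^2dm$. Since $E>0$ and $\int_0^T dt/\tau=\infty$, there are times
$t_j\to T$ at which $\tau\int V^2dm\to0$. At any fixed time, differentiation in
$\theta$ gives
\begin{equation}\label{eq first}
d(\Phi\cos\beta)
=\Phi\sin\beta\,\Bigl(n-\beta'-\frac{r^2}{2\tau}\Bigr)d\theta
=rV\sin\beta\,dm .
\end{equation}

Fix $R>\sqrt{2n}$. We have $r_-<R\sqrt\tau$ by Theorem \ref{thm origin}, and
$r_+^2\ge2n(1/\eps-T)>0$ by \eqref{eq mean}. So for large $j$ we can follow the
curve at time $t_j$ from a minimum point of $r$, where $\beta=0$, to the first
point where $r=R\sqrt\tau$. Integrating \eqref{eq first} over this arc and using
the Cauchy--Schwarz inequality, we obtain
\[
\Phi(r_-/\sqrt\tau)\le\Phi(R)+R\,\Bigl(E(0)\;\tau\!\int V^2dm\Bigr)^{1/2}.
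\]
Letting $j\to\infty$ and then $R\to\infty$ shows that
$\Phi(r_-/\sqrt\tau)\to0$ along $t_j$. As $r_-/\sqrt\tau\le\sqrt{2n}$, this
forces $r_-/\sqrt\tau\to0$ along $t_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
(i) Starshapedness is preserved by Theorem \ref{thm origin}, and it implies
monotonicity. Since $f=ry\cos\beta$ and $\int r^2y\,d\theta>0$, the vector $\vH$
vanishes nowhere exactly when $y>0$. This condition is preserved because
$\cL y\ge0$. So the flow preserves $\sE$.

A circle about the origin shrinks with $r^2=2n\tau$ and $|A|^2=(3n-2)/r^2$. This
is an embedded type-1 example.

For type-2, take the ellipse centred at $0$ with semi-axis $1$ along $\R$ and
semi-axis $4n$ along $i\R$. It is convex and starshaped, so $f>0$ and it
defines an embedded member of $\sE$. It encloses the area $4n\pi$, so $1/\eps=2$
by \eqref{eq mean}. The sector area
$S=\frac12\int_{-\pi/3}^{\pi/3}r^2d\theta$ is initially at most $\sqrt3$,
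because $r\cos\theta\le1$ on the ellipse. By \eqref{eq flow} and
$|\beta|<\pi/2$,
\[
S_t<\pi-\frac{2\pi n}3\le-\frac\pi3 .
\]
Hence $T\le3\sqrt3/\pi<2=1/\eps$. At a minimum point of $r$ we have
$|A|\ge1/r_-$ by \eqref{eq fA}. These points tend to the origin, and by Lemma
\ref{lem type2} $\tau|A|^2$ is unbounded along them.

In fact this happens along the trajectory of one point of $L$. By symmetry
$p=0$ at $\theta=0$ and $\theta=\pi/2$, so \eqref{eq lin} preserves the
inequality $p\ge0$ between these angles. Thus $r_-$ is always attained on the
real axis, along which the vertex of the ellipse moves.

\smallskip
(ii) By uniqueness, $r(\cdot,t)$ keeps the period $P=2\pi\omega_0/l$. Put
$\kappa=nP/2\le\pi/4$. By (i) we have $y>0$, that is, $\beta'<n$. Every $\theta$
lies within $P/2$ of a minimum point $\theta_0$ of $r$. Since
$\beta(\theta_0)=0$, we have $\pm\beta(\theta_0\pm x)\le nx$ for $x\ge0$, and so
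\[
\log\frac{r_+}{r_-}\le\int_0^{P/2}\tan(nx)\,dx=-\frac1n\log\cos\kappa .
\]
Also, \eqref{eq delta} and $y>0$ show that $\beta=0$ at a minimum of $\delta$.
Hence $\delta\ge r_-^n$, and $\cos\beta\ge(r_-/r_+)^n\ge\cos\kappa$. Thus
$|p|\le1$ and $r_+^2\le2r_-^2$, and \eqref{eq mean} gives
\begin{equation}\label{eq pinch}
n\,(1/\eps-t)\le r^2\le4n\,(1/\eps-t).
\end{equation}
Since $r_-\to0$, it follows that $T=1/\eps$ and $r_+\to0$. Lemma \ref{lem speed}
with $b=\tau$ bounds $\tau|y|$. Now \eqref{eq Abound} and \eqref{eq pinch} bound
$\tau|A|^2$, so the singularity is of type-1.

It remains to prove convergence. The $P$-periodic function $w=r^2-2n\tau$ has
mean zero by \eqref{eq mean}, and $w_t=2\beta'$ by \eqref{eq flow}. Since
$|p|\le1$, we have $p\beta\ge p^2/2$, so
\[
w'\beta=2r^2p\beta\ge r^2p^2=\frac{(w')^2}{4r^2}\ge\frac{(w')^2}{16n\tau}.
\]
Wirtinger's inequality and $2\pi/P\ge4n$ then give
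\[
\frac d{dt}\int w^2d\theta=-4\int w'\beta\,d\theta
\le-\frac1{4n\tau}\int(w')^2d\theta\le-\frac{4n}\tau\int w^2d\theta .
\]
Therefore $\int w^2d\theta\le C\tau^{4n}$, and the rescaled radius
$\tilde r=r/\sqrt{2\tau}$ satisfies
\[
\|\tilde r^2-n\|_{L^2}\le C\tau^{2n-1}\longrightarrow0 .
\]
The curves $S^1\times\{x\}$ are geodesics of $L$, so (A) bounds all arclength
derivatives of the rescaled curvature. Both $\tilde r$ and $\cos\beta$ lie
between positive constants, so \eqref{eq polar} inductively bounds all
$\theta$-derivatives of $\tilde r$. By interpolation, $\tilde r\to\sqrt n$ in
$C^\infty$.
\end{proof}

\begin{remark}
Up to the values of the constants, the first paragraph of the proof of (ii)
needs only $\kappa<\pi/2$. So the Lagrangian shrinks to the origin at
$T=1/\eps$, with a type-1 singularity, as soon as $l>2n\omega_0$.
\end{remark}

\end{document}
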